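\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp criteria for thresholds, fragmentation and symmetrization in bistable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study bistable reaction-diffusion equations on the line with initial data $\alpha\one_E$. Alfaro, Du, Hamel and Roques gave sufficient conditions for the critical length of an interval $E$ to have a positive or a zero limit as $\alpha\to+\infty$. When the limit is positive, they showed that fragmentation can turn extinction into propagation for some large $\alpha$. We first give necessary and sufficient conditions for superlinear absorption terms, which answer the two questions they left open. Secondly, we prove that fragmentation helps for every bistable nonlinearity and every $\alpha>1$. For $C^1$ nonlinearities two pieces are enough, and each further piece strictly lowers the critical measure. This remains true for $\alpha=1$ under one nondegeneracy condition, which all cubics satisfy, and it can fail for any $\alpha<1$. Thirdly, we prove the conjecture of Garnier, Roques and Hamel on two equal pieces for cubics whose unstable zero is close to $0$ or to $1/2$, and we disprove it for general bistable nonlinearities. Finally, the mass concentration principle holds exactly for convex nonlinearities.
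\end{abstract}

\tableofcontents

\section{Introduction and main results}

We are interested in the long-time fate of the bounded nonnegative solutions of
\begin{equation}\label{pde}
u_t=u_{xx}+f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
Except in Theorem~\ref{thm:convex}, the function $f:\R_+\to\R$ is locally Lipschitz continuous, differentiable at $0$, and there is $\theta\in(0,1)$ such that
\begin{equation}\label{bist}
f(0)=0,\quad f'(0)<0,\quad f<0\text{ in }(0,\theta)\cup(1,+\infty),\quad f>0\text{ in }(\theta,1),\quad \int_0^1f>0 .
\end{equation}
Let $F(s)=\int_0^sf$, and let $\theta^*$ be the zero of $F$ in $(\theta,1)$. The ground state $W$ is the even solution of $W''+f(W)=0$ with $W(0)=\theta^*$ and $W(\pm\infty)=0$. We say that $u_0$ \emph{extinguishes} if $u(t,\cdot)\to0$ uniformly as $t\to+\infty$, and that it \emph{propagates} if $u(t,\cdot)\to1$ locally uniformly. We rely on the following form of the sharp threshold theorem.

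\begin{theorem}[Zlato\v s \cite{Z}, Du and Matano \cite{DM}]\label{thm:DM}
Consider nonnegative, bounded and compactly supported data. Each of them extinguishes, or propagates, or yields a solution converging uniformly to a translate of $W$. In the last case $u_0$ is called a threshold datum; every other datum above it propagates, and every other datum below it extinguishes.
\end{theorem}

Write $u_\alpha^L$ for the solution starting from $\alpha\one_{(-L/2,L/2)}$. For $\alpha>\theta$, exactly one length $L^*(\alpha)\in(0,+\infty)$ gives a threshold datum, and $L^*(\alpha)$ decreases to a limit $L_\infty\ge0$ as $\alpha\to+\infty$.

Alfaro, Du, Hamel and Roques \cite{ADHR} recently asked when $L_\infty$ is positive, whether an interval is the best shape for propagation, and whether symmetrizing the datum makes the solution more concentrated. We take up these questions in the same order.

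\subsection{Large-amplitude asymptotics}

By \cite[Theorem 1.4]{ADHR}, $L_\infty>0$ when $f(s)\le-A(s-1)^p$ for $s>1$, provided that $p>3$, or that $2<p\le3$ and $A$ is large. By \cite[Theorem 1.5]{ADHR}, $L_\infty=0$ when $f(s)\ge-as^p$ for $s>1$, provided that $p\le1$, or that $1<p<3$ and $a$ is small. Strong absorption with $1<p\le2$ and weak absorption with $p=3$ were left open.

We fix $f$ on $[0,1]$ and take
\begin{equation}\label{hypg}
f=-Ag\ \text{ in }(1,+\infty),\qquad A>0,\qquad \lambda(s):=\frac{g(s)}s\ \text{ nondecreasing},
\end{equation}
where $g$ is locally Lipschitz continuous, zero on $[0,1]$ and positive on $(1,+\infty)$. Two properties of $g$ decide the matter. The first is the condition of Keller \cite{K} and Osserman \cite{O}:
\begin{equation}\tag{KO}
\int_2^{+\infty}\frac{ds}{\sqrt{s\,g(s)}}<+\infty .
\end{equation}
The second is
\begin{equation}\tag{S}
S'=-\sqrt{\frac{S^2}{x^2}+S\,g(S)}\quad\text{has a positive solution on some interval }(0,\delta].
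\end{equation}

\begin{theorem}\label{thm:A}
Assume \eqref{bist} and \eqref{hypg}. There is $A_c\in[0,+\infty]$ such that $L_\infty>0$ if and only if $A>A_c$. Moreover:
\begin{enumerate}
\item[(i)] $A_c<+\infty$ if and only if {\rm(KO)} holds.
\item[(ii)] $A_c>0$ if and only if {\rm(S)} holds.
\item[(iii)] If $\int_1^{+\infty}g(s)s^{-4}ds<+\infty$, then {\rm(S)} holds. The converse is true if $g(s)/s^q$ is nondecreasing for large $s$, for some $q>1$. It is false in general.
\end{enumerate}
\end{theorem}

For $g(s)=(s-1)^p$ we obtain
\[
A_c=+\infty\ \text{ if }p=1,\qquad 0<A_c<+\infty\ \text{ if }1<p<3,\qquad A_c=0\ \text{ if }p\ge3 .
\]
By comparison, this settles both open cases. When $1<p\le2$, strong absorption does give $L_\infty>0$. When $p=3$, every $A>0$ does. The borderlines are in fact logarithmic. If $g(s)=s(\ln s)^b$ for large $s$, then $A_c<+\infty$ exactly when $b>2$. If $g(s)=s^3(\ln s)^{-b}$ for large $s$, then $A_c>0$ exactly when $b>1$.

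The closest earlier results concern isolated initial singularities of the heat equation with absorption. For powers, such singularities are removable when $p\ge3$ (Brezis and Friedman \cite{BF}), and very singular solutions exist when $1<p<3$ \cite{BPT}. For more general absorptions, Nguyen Phuoc and V\'eron \cite{NV} showed the role of (KO) and of the higher-dimensional analogue of the integral in (iii), under further structural assumptions. We have not met condition (S) elsewhere. One may think of $S(x)$ as the height of the solution when its half-width is $x$. The first term under the root accounts for conservation of mass, and the second for the slope of a steady profile.

\subsection{Fragmentation}

For $k\ge1$, define
\[
m_k(\alpha):=\inf\big\{|E|:\ E\text{ is a union of at most $k$ bounded intervals, }\alpha\one_E\text{ does not extinguish}\big\}.
\]
Thus $m_1(\alpha)=L^*(\alpha)$. Assuming $L_\infty>0$, Theorem 1.6 of \cite{ADHR} gives $m_k(\alpha)<m_1(\alpha)$ for some large $\alpha$ and some $k$. Corollary 1.7 there finds one favourable splitting, at an unknown number of pieces. The earlier paper \cite{AHR} compares fragmented sets with one another.

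We remove the assumption on $L_\infty$, lower the amplitude to the optimal value, and reach two pieces. Put
\[
\mathcal J:=\int_\R z\,f(\Phi(z))\,dz,\qquad \Phi(z):=\frac1{\sqrt{4\pi}}\int_{-\infty}^ze^{-y^2/4}\,dy .
\]

\begin{theorem}\label{thm:B}
Assume \eqref{bist}.
\begin{enumerate}
\item[(i)] For every $\alpha>1$ there is $k$ such that $m_k(\alpha)<L^*(\alpha)$.
\item[(ii)] Let $f\in C^1([0,\alpha])$. If $\alpha>1$, or if $\alpha=1$ and $\mathcal J\ne0$, then
\[
L^*(\alpha)=m_1(\alpha)>m_2(\alpha)>m_3(\alpha)>\cdots .
\]
\item[(iii)] For every $\alpha\in(0,1)$ there is a smooth $f$ satisfying \eqref{bist}, with $\theta<\alpha$, such that $m_k(\alpha)=L^*(\alpha)$ for all $k$.
\end{enumerate}
\end{theorem}

In case (ii), take $L\in(m_2,m_1)$. An interval of length $L$ leads to extinction, whereas some union of two intervals of total length $L$ leads to propagation. Moreover, no finite union of intervals minimizes the measure needed for survival.

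The case $\alpha=1$ covers every cubic
\begin{equation}\label{cubic}
f(s)=s(1-s)(s-\theta),\qquad 0<\theta<\tfrac12 .
\end{equation}
Indeed $\Phi(1-\Phi)$ is even, so that $\mathcal J=\int_\R z\,\Phi(1-\Phi)(\Phi-\frac12)\,dz>0$.

The two pieces in Theorem~\ref{thm:B} need not have the same length. For equal pieces, let $L_d^*$ be the value of $L$ for which the indicator function of $\{d/2<|x|<d/2+L/2\}$ is a threshold datum. Simulations of Garnier, Roques and Hamel \cite{GRH} led to the conjecture that opening a small gap $d$ lowers $L^*_d$. Nadin \cite{N} expressed the derivative of $L_d^*$ through an adjoint solution, but its sign remained unknown.

\begin{theorem}\label{thm:C}
For $f\in C^1([0,1])$, the limit $\mathcal D:=\lim_{d\to0^+}(L_d^*-L_0^*)/d$ exists.
\begin{enumerate}
\item[(i)] For the cubic \eqref{cubic}, $\mathcal D<0$ if $\theta$ is close to $0$ or close to $1/2$. Furthermore, $\mathcal D\to-1$ as $\theta\to1/2$.
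\item[(ii)] There is a smooth $f$ satisfying \eqref{bist} for which $\mathcal D>0$.
\end{enumerate}
\end{theorem}

The proofs of Theorems~\ref{thm:B}(ii) and~\ref{thm:C} build on the adjoint method of \cite{N}, and in particular on Nadin's observation that the adjoint solution is orthogonal to $u_t$. The new point is to let $t\to0$ in this relation. It then prescribes the sum of the outward slopes of the adjoint solution at the endpoints of $E$.

\subsection{The mass concentration principle}

Let $\phi^*$ be the symmetric nonincreasing rearrangement of $\phi$. Let $u$ and $v$ solve \eqref{pde} with data $u_0$ and $u_0^*$. The principle in question is the inequality
\begin{equation}\label{conc}
\int_{-r}^ru^*(t,x)\,dx\le\int_{-r}^rv(t,x)\,dx\qquad\text{for all }r>0,\text{ as long as $u$ and $v$ exist.}
\end{equation}
Two families of counterexamples are given in \cite[Theorems 1.8 and 1.9]{ADHR}. Theorem~\ref{thm:B} adds one in which $v$ goes extinct and $u$ invades, for every cubic \eqref{cubic} and with two intervals of height $1$. The general picture is the following.

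\begin{theorem}\label{thm:convex}
Let $f:\R_+\to\R$ be locally Lipschitz continuous with $f(0)=0$. Then \eqref{conc} holds for all nonnegative, bounded, compactly supported $u_0$ if and only if $f$ is convex.
\end{theorem}

The sufficiency of convexity is essentially classical, see \cite{Ba,ATL,MNT}. We include a short proof because it is used for Theorem~\ref{thm:B}(iii).

Three cases are not decided here: Theorem~\ref{thm:B}(ii) when $\alpha=1$ and $\mathcal J=0$; the sign of $\mathcal D$ for cubics with intermediate $\theta$; and absorptions for which $g(s)/s$ is not monotone. For the latter, Theorem~\ref{thm:A} only gives sufficient conditions, by comparison.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains two comparison estimates for large amplitudes, the construction of the adjoint solution, and a lemma on nonlinearities with a small unstable zero. The theorems are proved in Section~\ref{sec3}.

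\section{Preliminary estimates}\label{sec2}

Let $G(t)=G(t,\cdot)$ be the heat kernel. Fix $\gamma>0$ such that $|f(s)|\le\gamma s$ on $[0,1]$. We use the following standard facts freely.
\begin{itemize}
\item A datum extinguishes if and only if $\|u(T,\cdot)\|_\infty<\theta$ for some $T$. Since $u\le e^{\gamma t}G(t)*u_0$, this happens if $\|u_0\|_1\le m_*:=\theta e^{-\gamma}$.
\item Given $\beta\in(\theta,1)$, a datum propagates if and only if, for some $T$, one has $u(T,\cdot)>\beta$ on a compact interval longer than $L^*(\beta)$.
\item If uniformly bounded data converge weakly-$*$, the solutions converge locally uniformly in $(0,+\infty)\times\R$, by parabolic compactness and uniqueness. In particular, propagation is stable under such perturbations.
\end{itemize}

In the first two lemmas we assume \eqref{hypg}. For $B>0$, consider the equation
\begin{equation}\tag{O$_B$}
S'=-S\sqrt{x^{-2}+B\lambda(S)},\qquad x>0 .
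\end{equation}
It can be written as
\begin{equation}\label{Psi}
(xS)'=-xS\,\Psi_B,\qquad \Psi_B:=\frac{B\lambda(S)}{\sqrt{x^{-2}+B\lambda(S)}+x^{-1}} .
\end{equation}
Along a positive solution, $xS$ is nonincreasing. Hence, as $x$ decreases, $S$ tends to $+\infty$ either at $0$ or at some $x_0>0$. If $S$ solves (O$_1$), then $S(\sqrt B\,\cdot)$ solves (O$_B$). So (S) holds if and only if (O$_B$) has a positive solution reaching $x=0$, whatever the value of $B$.

\begin{lemma}\label{lem:low}
Let $0<x_0<x_1$, and let $S$ be a positive solution of {\rm(O$_{16A}$)} on $[x_0,x_1]$. If $u_0=\frac12S(x_0)\one_{(-x_0,x_0)}$, then at some time $t_1$
\[
u(t_1,\cdot)\ge c_0\,e^{-\gamma x_1^2}S(x_1)\quad\text{on }[-x_1,x_1],\qquad c_0:=e^{-9/4}/\sqrt{4\pi}.
\]
\end{lemma}

\begin{proof}
By Peano's theorem there is a solution of
\[
\tau'=1-\mu\tau,\quad \xi'=\mu\sqrt\tau,\quad \tau(0)=0,\quad\xi(0)=x_0,\qquad\text{where } w:=\xi+\sqrt\tau,\quad \mu:=A\lambda(S(w)).
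\]
For $t>0$ we have $\tau>0$ and
\[
w'=\frac{1+\mu\tau}{2\sqrt\tau}\ge\max\Big(\frac1{2w},\sqrt\mu\Big).
\]
Thus $w$ reaches $x_1$ at a time $t_1\le x_1^2$. Put $M:=wS(w)$. By \eqref{Psi},
\[
-\frac{M'}M=w'\,\Psi_{16A}\ge\frac{16\mu\,w'}{2/w+4\sqrt\mu}\ge2\mu .
\]

Define
\[
\underline u(t,x):=\frac{M(t)}2\int_{-1}^1G\big(\tau(t),x-\eta\,\xi(t)\big)\,d\eta .
\]
For fixed $\eta$, call $H$ the integrand and set $z=(x-\eta\xi)/\sqrt\tau$. Then
\[
H_t-H_{xx}=\mu\Big(\frac12-\frac{z^2}4+\frac{\eta z}2\Big)H\le\frac34\,\mu H ,
\]
so that $\underline u_t-\underline u_{xx}\le-\mu\underline u$. Also $\underline u\le M/\max(2\xi,\sqrt{4\pi\tau})\le S(w)$. Since $\lambda$ is nondecreasing, $f(s)\ge-(\gamma+\mu)s$ for $0\le s\le S(w)$. Therefore $e^{-\gamma t}\underline u$ is a subsolution of \eqref{pde}, and its initial value is $u_0$.

If $|x|\le w$, the points of $[-\xi,\xi]$ within distance $3\sqrt\tau$ of $x$ form a set of measure at least $2\min(\xi,\sqrt\tau)$. Hence $\underline u(t,x)\ge c_0M/\max(\xi,\sqrt\tau)\ge c_0S(w)$. Take $t=t_1$.
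\end{proof}

\begin{lemma}\label{lem:up}
Let $S$ be a positive solution of {\rm(O$_{A/72}$)} on $(x_0,1]$ which blows up at $x_0>0$. Then for every $\alpha>0$ there is $t_1\le1$ such that $\|u_\alpha^{2x_0}(t_1,\cdot)\|_1\le16\,e^\gamma S(1)$.
\end{lemma}

\begin{proof}
The function $v:=e^{-\gamma t}u_\alpha^{2x_0}$ satisfies $v_t-v_{xx}\le-A\lambda(v)v$. Choose $w(0)\in(x_0,1)$ such that $16w(0)S(w(0))\ge2\alpha x_0$, and solve
\[
w'=3k,\qquad k:=\sqrt{w^{-2}+\mu},\qquad \mu:=\tfrac12A\lambda(S(w)).
\]
Then $w$ reaches $1$ at a time $t_1\le1$. The functions $\mu$ and $k$ are Lipschitz continuous and nonincreasing in time.

We use the weight
\[
\chi(t,x):=1+\mu\,\frac{\cosh(ky)-1}{k^2},\qquad y:=(|x|-w)_+ .
\]
The quotient is nondecreasing in $k$, and $1\le\chi\le\cosh(ky)$. Where $y>0$, it follows that
\[
\chi_t+\chi_{xx}+\mu\chi\le\mu\big(2\cosh(ky)-3\sinh(ky)\big).
\]
The right-hand side is at most $2\mu$. It is negative when $ky\ge1$, and in particular when $|x|\ge2w$. Where $|x|<w$, the left-hand side equals $\mu$. Since $v$ has Gaussian decay, $N:=\int v\chi\,dx$ is finite, and
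\[
N'+\mu N\le\int_{|x|\le2w}\big(2\mu-A\lambda(v)\big)v\,dx\le8\mu\,wS(w).
\]
For the last step, note that the integrand is nonpositive where $v\ge S(w)$.

Now let $\overline N:=16wS(w)$ and $B=A/72$. We have $k\le6\sqrt{w^{-2}+B\lambda(S(w))}$, so \eqref{Psi} gives
\[
-\overline N'/\overline N=3k\,\Psi_B\le18B\lambda(S(w))=\mu/2 .
\]
Thus $\overline N'+\mu\overline N\ge8\mu\,wS(w)$. Since $N(0)=2\alpha x_0\le\overline N(0)$, we get $N(t_1)\le\overline N(t_1)=16S(1)$.
\end{proof}

We next introduce the adjoint solution. For $f\in C^2$ and data with values in $[0,1]$, its existence, a version of (i) below and the relation $\int Pu_t\,dx=0$ for a.e.\ $t>0$ are due to Nadin \cite{N}, who uses the Floquet theory of \cite{HP}. We give a direct proof adapted to our setting.

\begin{lemma}\label{lem:adj}
Let $\alpha\ge1$ and $f\in C^1([0,\alpha])$. Let $E=\bigcup_i(a_i,b_i)$ be a finite union of intervals with disjoint closures, such that $u_0=\alpha\one_E$ is a threshold datum. Set $V=f'(u)$. There is a positive mild solution $P$ of
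\[
-P_t=P_{xx}+VP\quad\text{in }[0,+\infty)\times\R
\]
such that $P$ and $P_x$ are continuous and bounded on bounded time intervals, $\|P(t,\cdot)\|_\infty\to0$ as $t\to+\infty$, and the following properties hold.
\begin{enumerate}
\item[(i)] Let $u_0^\eps$ be data with values in $[0,\alpha]$, supported in a fixed compact set. Suppose that $(u_0^\eps-u_0)/\eps$ is bounded in $L^1$ and converges weakly to a measure $h$ as $\eps\to0^+$. Then, for small $\eps$, $u_0^\eps$ propagates if $\int P(0,\cdot)\,dh>0$, and extinguishes if $\int P(0,\cdot)\,dh<0$.
\item[(ii)] One has
\begin{equation}\label{key}
\sum_i\big(P_x(0,b_i)-P_x(0,a_i)\big)=-\frac{f(\alpha)}\alpha\int_EP(0,x)\,dx .
\end{equation}
\end{enumerate}
If $E=(-\ell,\ell)$, then $P$ is even in $x$.
\end{lemma}

\begin{proof}
Extend $f|_{[0,\alpha]}$ to $\R$ with a bounded and uniformly continuous derivative. Translate so that $u(t,\cdot)\to W$. The operator $\mathcal L=\partial_{xx}+f'(W)$ has essential spectrum $(-\infty,f'(0)]$, and its kernel contains $W'$, which vanishes exactly once. So $\mathcal L$ has a single positive eigenvalue $\nu$, with an even eigenfunction $\varphi>0$, $\|\varphi\|_2=1$, and $\mathcal L\le0$ on $\varphi^\perp$.

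\emph{Step 1: construction.} Let $v$ be an $L^2$ solution of
\begin{equation}\label{lin}
v_t=v_{xx}+Vv .
\end{equation}
Put $a=\langle v,\varphi\rangle$, $b=\|v-a\varphi\|_2$, and $e(t)=\|V(t,\cdot)-f'(W)\|_\infty$, which tends to $0$. Then
\[
|a'-\nu a|\le e\,(|a|+b),\qquad b'\le e\,(|a|+b).
\]
Fix $T_0$ such that $e\le\nu/8$ on $[T_0,+\infty)$. In the cone $\{b\le a\}$ we have $a'\ge3\nu a/4$ and $(b/a)'\le4e-\nu b/a$. So this cone is invariant after $T_0$, and $b/a\to0$ in it. On the other hand, $b'\le\nu b/4$ as long as $|a|\le b$.

Let $P^T$ solve the adjoint equation on $[0,T]$, with $P^T(T)$ a positive multiple of $\varphi$, normalized by $\langle P^T(T_0),\varphi\rangle=1$. The same inequalities hold in reversed time. Hence, for $T_0\le t\le T$, $P^T(t)$ lies in the cone and $\|P^T(t)\|_2\le\sqrt2\,e^{-3\nu(t-T_0)/4}$. Let $P$ be a limit of $P^T$ along a sequence $T\to+\infty$. It has the same two properties, it is positive, and it is even if $V$ is. Its regularity and its uniform decay follow from Duhamel's formula.

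For every solution $v$ of \eqref{lin}, $\langle P(t),v(t)\rangle$ is constant. Suppose that this constant is positive. Then $\|v(t)\|_2\ge c\,e^{3\nu t/4}$, so $v$ or $-v$ enters the cone. It must be $v$, because $P$ lies in the cone and $b/|a|\to0$. By $L^2$--$L^\infty$ smoothing, we conclude that
\begin{equation}\label{dom}
a(t)\to+\infty\quad\text{and}\quad v(t)/a(t)\to\varphi\ \text{ uniformly, as }t\to+\infty .
\end{equation}

\emph{Step 2: proof of (i).} Since $f'(W)$ has a negative limit at infinity, we can choose $\eta\in(0,\varphi(0))$ so small that $\psi:=\varphi-\eta$ satisfies
\[
\inf_\R\mathcal L\psi=\inf_\R\big(\nu\varphi-\eta f'(W)\big)>0 .
\]
Then there is $T_1$ such that, for all small $\kappa>0$, $u+\kappa\psi$ is a subsolution and $u-\kappa\psi$ is a supersolution on $[T_1,+\infty)\times\R$.

Let $v$ solve \eqref{lin} with datum $h$, so that $\langle P,v\rangle=\int P(0,\cdot)\,dh$. The quotient $(u^\eps-u)/\eps$ solves a linear equation with a bounded potential. Hence $\|u^\eps(t)-u(t)\|_\infty\le C\eps/\sqrt t$ on bounded time intervals, and this potential converges to $V$ uniformly on compact time intervals in $(0,+\infty)$. By Duhamel's formula, $(u^\eps-u)(T)/\eps\to v(T)$ uniformly, for each $T>0$.

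Suppose that $\langle P,v\rangle>0$. By \eqref{dom}, we can fix $T\ge T_1$ with $a(T)>0$ and $v(T)\ge a(T)(\varphi-\eta/2)$. For small $\eps$ we get $u^\eps(T)\ge u(T)+\kappa\psi$, with $\kappa=\eps a(T)$. Therefore $\liminf_{t\to+\infty}u^\eps(t,0)>\theta^*$, and $u_0^\eps$ propagates by Theorem~\ref{thm:DM}. If $\langle P,v\rangle<0$, we obtain in the same way $u^\eps\le u-\kappa\psi$ for large times. Since $\sup(W-\kappa\psi)<\theta^*$ for small $\kappa$, $u_0^\eps$ extinguishes.

\emph{Step 3: proof of (ii).} For $t>0$, $u_t$ is an $L^2$ solution of \eqref{lin}. As $\langle u(t),\varphi\rangle$ is bounded, \eqref{dom} can hold neither for $u_t$ nor for $-u_t$. Thus
\[
0=\langle P,u_t\rangle=-\int P_xu_x\,dx+\int Pf(u)\,dx\qquad\text{for all }t>0 .
\]
As $t\to0$, we have $f(u)\to f(\alpha)\one_E$ in $L^1$. Moreover $u_x-G(t)*u_0'=O(\sqrt t)$ in $L^1$, where $u_0'=\alpha\sum_i(\delta_{a_i}-\delta_{b_i})$. This gives \eqref{key}.
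\end{proof}

Our last tool concerns the nonlinearities given on $[0,1]$ by
\begin{equation}\label{fam}
f_\eps(s)=s(1-s)\big(\omega(s)-\eps\big),\qquad\omega\text{ smooth},\quad\omega(0)=0<\omega'(0),\quad\omega>0\text{ on }(0,1].
\end{equation}
For small $\eps>0$ they satisfy \eqref{bist}, after any smooth negative extension beyond $1$. They are convex on an interval $[0,s_1]$ independent of $\eps$. We write $L^*_\eps$ for their critical lengths.

\begin{lemma}\label{lem:fam}
Let $\beta\in(0,1]$ and $t_0>0$. Then $L_\eps^*(\beta)\to0$ as $\eps\to0$. Moreover, for small $\eps$, every solution with values in $[0,1]$ that does not propagate satisfies $u\le\beta$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
The limit $f_0$ is positive on $(0,1)$ and $\liminf_{s\to0}f_0(s)/s^3>0$. By the hair-trigger effect \cite{AW}, every nonzero datum with values in $[0,1]$ then propagates for $f_0$. Fix a small $\eps_0>0$ and any $L>0$. For $\eps=0$, at some time, $u_\beta^L$ exceeds $1/2$ on a compact interval longer than $L^*_{\eps_0}(1/2)$. By continuous dependence the same holds for small $\eps$. Since $f_\eps\ge f_{\eps_0}$ on $[0,1]$, we get $L^*_\eps(\beta)<L$.

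For $t\ge t_0$, $|u_x|$ is bounded independently of $\eps$. If $u(t,x)>\beta$ at some point, then $u(t,\cdot)\ge\beta/2$ on an interval of fixed length. This length exceeds $L_\eps^*(\beta/2)$ for small $\eps$, and $u$ propagates.
\end{proof}

\section{Proofs of the main results}\label{sec3}

\subsection{The limit of the critical length: proof of Theorem~\ref{thm:A}}

By comparison, $L_\infty$ is nondecreasing in $A$. Let $A_c:=\inf\{A>0:L_\infty>0\}$. Put
\[
R:=L^*(1),\qquad\sigma_0:=e^{\gamma R^2}/c_0,\qquad\sigma_1:=m_*e^{-\gamma}/16<1 .
\]
These numbers do not depend on $A$. Lemmas~\ref{lem:low} and~\ref{lem:up} give two criteria.
\begin{enumerate}
\item[(a)] If (O$_{16A}$) has a solution on $(0,R]$ with $S(R)\ge\sigma_0$, then $L_\infty=0$. Indeed, for every $x_0\in(0,R)$, some datum supported in $[-x_0,x_0]$ yields $u(t_1,\cdot)\ge\one_{(-R,R)}$, and so it propagates.
\item[(b)] If the solution of (O$_{A/72}$) with $S(1)=\sigma_1$ blows up at $x_0>0$, then $L_\infty\ge2x_0$. Indeed, $\|u_\alpha^{2x_0}(t_1,\cdot)\|_1\le m_*$ for every $\alpha$.
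\end{enumerate}

\emph{Proof of (i).} Suppose that a solution of (O$_B$) blows up at $x_0>0$. Where $S\ge2$ we have $x^{-2}\le C\lambda(S)$, hence $-S'\le C'\sqrt{Sg(S)}$. This forces (KO). So if (KO) fails, (a) applies for every $A$.

Now assume (KO), and let $S$ solve (O$_B$) with $S(1)=\sigma_1$. Since $S\ge\sigma_1/x$, we have $S\ge2$ for $x\le\sigma_1/2$. Also $-S'\ge\sqrt{BSg(S)}$. If $S$ exists on $(0,1]$, then
\[
\frac{\sigma_1}2\le\frac1{\sqrt B}\int_2^{+\infty}\frac{ds}{\sqrt{sg(s)}} ,
\]
which is false for large $B$. So (b) applies for large $A$.

\emph{Proof of (ii).} If (S) fails, every positive solution of (O$_B$) blows up at a positive $x$, and (b) applies for every $A$. If $S$ is as in (S), then $S(0^+)=+\infty$, and $S(4\sqrt A\,\cdot)$ satisfies (a) for small $A$.

\emph{The case $A=A_c$.} We show that the set $\{A:L_\infty>0\}$ is open. Let $A$ belong to it, so that (KO) holds, and fix $0<L<L'<L''<L_\infty$.

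By (KO) and \eqref{hypg}, both $1/g$ and $(\int_1^sg)^{-1/2}$ are integrable at infinity. So there are a solution of $Y'=-Ag(Y)$ with $Y(0^+)=+\infty$, and a decreasing solution $Z\ge1$ of $Z''=Ag(Z)$ on $(0,+\infty)$ with $Z(0^+)=+\infty$. For every $\alpha$,
\[
u_\alpha^L(t,x)\le Y(t),\qquad u_\alpha^L(t,x)\le Z(|x|-L/2)\ \text{ for }|x|>L/2 .
\]
Hence $U^L:=\lim_{\alpha\to+\infty}u_\alpha^L$ is a solution for $t>0$, and so is $U^{L''}$. Comparison with $u_t=u_{xx}+\gamma u$ in $\{|x|>L'/2\}$ gives $U^L(1,x)\le Ce^{-(|x|-L'/2)^2/4}$ there. Since $u_1^{L''}(1,\cdot)\ge e^{-\gamma}G(1)*\one_{(-L''/2,L''/2)}$, we have $U^L(1,\cdot)<u_1^{L''}(1,\cdot)$ outside a compact set. The strong maximum principle then yields $U^L(1,\cdot)<U^{L''}(1,\cdot)$ on $\R$. By Dini's theorem, $U^L(1,\cdot)\le u_\beta^{L''}(1,\cdot)$ on $\R$ for some finite $\beta$. This last solution goes extinct. So there is $T$ such that
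\[
u_\alpha^L(T,\cdot)\le\theta/2\qquad\text{for all }\alpha .
\]

Let $\kappa>1$. Take the solution for the coefficient $A/\kappa$, with amplitude $\alpha$ and length $\sqrt\kappa L$, and evaluate it at $(\kappa t,\sqrt\kappa x)$. The resulting function $\tilde u$ has the same datum as $u_\alpha^L$, and its nonlinearity is $f+(\kappa-1)f\one_{[0,1]}$. Since $g$ is nondecreasing, $f'$ is bounded from above on $\R_+$, say by $K>0$. Hence
\[
\tilde u\le u_\alpha^L+(\kappa-1)\gamma\,te^{Kt}.
\]
For $\kappa$ close to $1$ we get $\|\tilde u(T,\cdot)\|_\infty<\theta$ for all $\alpha$. Thus $L_\infty>0$ for the coefficient $A/\kappa$.

\emph{Proof of (iii).} Let $S$ solve (O$_1$), and put $M=xS$. Suppose that $\int^{+\infty}g(s)s^{-4}ds<+\infty$, and take $M(\delta)=1$. As long as $M\le2$, \eqref{Psi} gives $0\le-M'\le x\lambda(2/x)$. For small $\delta$,
\[
\int_0^\delta x\lambda(2/x)\,dx=4\int_{2/\delta}^{+\infty}g(s)s^{-4}ds<1 .
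\]
So $M\le2$ on $(0,\delta]$, and (S) holds.

Conversely, assume (S) and the monotonicity of $g(s)/s^q$. The latter gives, for large $s$,
\[
D(s):=\int_s^{+\infty}\frac{d\sigma}{\sigma\sqrt{\lambda(\sigma)}}\le\frac C{\sqrt{\lambda(s)}} .
\]
From $-S'\ge S\sqrt{\lambda(S)}$ we get $x\le D(S(x))$. Thus $x^2\lambda(S)$ is bounded near $0$. It follows that $\Psi_1\ge c\,x\lambda(S)$ and $|S'|\le C'S/x$ near $0$. Therefore
\[
(M^{-2})'=\frac{2\Psi_1}{M^2}\ge\frac{2c\,\lambda(S)}{xS^2}\ge c'\,\frac{g(S)}{S^4}\,|S'| .
\]
Since $M^{-2}$ is positive, integration near $0$ shows that $\int^{+\infty}g(s)s^{-4}ds<+\infty$.

For the counterexample, let $s_1=2$ and $s_{k+1}=2s_k\exp(s_k/k^2)$. Let $\lambda$ be continuous, with $\lambda(1)=0$, equal to $s_k^2$ on each $[2s_k,s_{k+1}]$ and affine in between. These intervals contribute $\frac18+o(1)$ each to $\int g(s)s^{-4}ds$, which therefore diverges. They contribute $k^{-2}$ each to $D$, and the remaining contributions are summable because $s_k\ge2^k$. On $[s_k,s_{k+1}]$ we have $D\sqrt\lambda\ge s_{k-1}/(k+1)$, which tends to $+\infty$.

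Define $\overline S$ by $D(\overline S(x))=2x$. For small $x$ we have $x^{-2}\le3\lambda(\overline S)$, and so
\[
-\overline S'=2\overline S\sqrt{\lambda(\overline S)}\ge\overline S\sqrt{x^{-2}+\lambda(\overline S)} .
\]
For small $\delta$, the solution of (O$_1$) with $S(\delta)=\overline S(\delta)$ stays below $\overline S$ on $(0,\delta]$. Hence (S) holds.\qed

\subsection{Favourable fragmentation: proof of Theorem~\ref{thm:B}(i) and (ii)}

\begin{proof}[Proof of (i)]
As $t\to0$, the derivative of $\int u_\alpha^L(t,x)\,dx$ tends to $Lf(\alpha)$, which is negative. Take first $L=L^*(\alpha)$, and then use continuity in $L$. We find $\tau>0$ and $L>L^*(\alpha)$ such that $\phi:=u_\alpha^L(\tau,\cdot)/\alpha$ satisfies
\[
0\le\phi\le1,\qquad\int_\R\phi<L^*(\alpha).
\]
The datum $\alpha\phi$ propagates. We homogenize it, in the spirit of \cite{AHR,ADHR}. In each cell $[j/n,(j+1)/n]\subset[-n,n]$, choose an interval whose length is the integral of $\phi$ over the cell. Let $E_n$ be the union of these intervals. Then $|E_n|<L^*(\alpha)$, and $\one_{E_n}\to\phi$ weakly-$*$. So $\alpha\one_{E_n}$ propagates for large $n$.
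\end{proof}

\begin{proof}[Proof of (ii)]
Fix $k\ge1$.

\emph{Step 1: $m_k$ is attained by a threshold datum.} Let $E_n$ be a minimizing sequence, with solutions $u_n$. After extraction, the lengths of the intervals converge, and the differences of their left endpoints converge in $[-\infty,+\infty]$. The intervals then form clusters that move infinitely far apart. After translation, each cluster converges in measure to a union $E^j$ of at most $k$ intervals, with $|E^j|\le m_k$.

Suppose that every $\alpha\one_{E^j}$ extinguishes. The corresponding solutions are all below $\theta/2$ at some time $T$. For any points $x_n$, a subsequence of $\one_{E_n}(\cdot+x_n)$ converges in $L^1_{loc}$, either to $0$ or to a translate of some $\one_{E^j}$. Hence $\limsup_n\|u_n(T,\cdot)\|_\infty\le\theta/2$, which contradicts the choice of $E_n$.

So one of the sets $E^j$, say $E$, gives a datum that does not extinguish, and $|E|=m_k$. This datum does not propagate either, since otherwise $E$ could be shortened. We write $E=\bigcup_i(a_i,b_i)$, up to a null set, and take $P$ from Lemma~\ref{lem:adj}.

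\emph{Step 2: one more piece.} Assume by contradiction that $m_{k+1}=m_k$. We claim that, for every endpoint $e$ of $E$,
\begin{equation}\label{bath}
P(0,\cdot)\ge P(0,e)\ \text{ in }E,\qquad P(0,\cdot)\le P(0,e)\ \text{ in }\R\setminus\overline E .
\end{equation}
Suppose that $P(0,y)<P(0,e)$ for some $y\in E$. Choose $\kappa\in(0,1)$ with $\kappa P(0,e)>P(0,y)$. Remove from $E$ an interval of length $\eps$ centred at $y$, and lengthen $E$ by $\kappa\eps$ at $e$. The new set has at most $k+1$ components, and its measure is less than $m_k$. By Lemma~\ref{lem:adj}(i) with $h=\alpha(\kappa\delta_e-\delta_y)$, it leads to propagation for small $\eps$. This is impossible. If $P(0,y)>P(0,e)$ for some $y\notin\overline E$, shorten $E$ at $e$ and add an interval at $y$ instead. This proves \eqref{bath}.

By \eqref{bath}, $P_x(0,b_i)\le0\le P_x(0,a_i)$ for all $i$. If $\alpha>1$, the right-hand side of \eqref{key} is positive, and we have a contradiction.

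\emph{Step 3: the case $\alpha=1$.} Now the right-hand side of \eqref{key} vanishes, so $P_x(0,\cdot)$ vanishes at every endpoint. Let $b$ be a right endpoint. We start from
\begin{equation}\label{duh}
P(0,\cdot)=G(1)*P(1,\cdot)+\int_0^1G(t)*(VP)(t,\cdot)\,dt ,
\end{equation}
and compare the derivatives at $b+y$ and at $b$, for small $y\ne0$. We use the bound $\|G_x(t)\|_1\le Ct^{-1/2}$ for $t<y^2$. For $t>y^2$, we use Taylor's formula and $\|G_{xxx}(t)\|_1\le Ct^{-3/2}$. This gives
\[
P_x(0,b+y)=y\int_{y^2}^1\frac{I(t)}t\,dt+O(|y|),\qquad I(t):=\int_\R G_{xx}(1,z)\,(VP)(t,b-\sqrt t\,z)\,dz .
\]
As $t\to0$, we have $u(t,b-\sqrt t\,z)\to\Phi(z)$. Since $G_{xx}(1,z)=(z^2/4-1/2)\Phi'(z)$, an integration by parts yields
\[
I(t)\to P(0,b)\int_\R\Big(\frac{z^2}4-\frac12\Big)\frac d{dz}f(\Phi(z))\,dz=-\frac{\mathcal J}2\,P(0,b).
\]
Therefore
\[
P_x(0,b+y)=-\big(\mathcal JP(0,b)+o(1)\big)\,y\ln\frac1{|y|}\qquad\text{as }y\to0 .
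\]
So $b$ is a strict local maximum of $P(0,\cdot)$ if $\mathcal J>0$, and a strict local minimum if $\mathcal J<0$. Both possibilities contradict \eqref{bath}.
\end{proof}

\subsection{Two equal pieces: proof of Theorem~\ref{thm:C}}

Let $\ell=L^*(1)/2$. Let $u$ start from $\one_{(-\ell,\ell)}$, and let $P$ be the even function given by Lemma~\ref{lem:adj}. By \eqref{key},
\begin{equation}\label{crit}
P_x(0,\pm\ell)=0 .
\end{equation}
Apply Lemma~\ref{lem:adj}(i) to the two-interval data with $d=\eps$ and $L=2\ell+cd$, where $c\in\R$. Here $h=\frac{1+c}2(\delta_\ell+\delta_{-\ell})-\delta_0$. We recover Nadin's formula \cite{N},
\begin{equation}\label{Dform}
\mathcal D=\frac{P(0,0)}{P(0,\ell)}-1 .
\end{equation}

\emph{Step 1: the cubic as $\theta\to1/2$.} We first show that, for $t>0$,
\begin{equation}\label{steep}
u(t,0)>\theta^*,\qquad\text{and}\qquad|u_x|\ge\sqrt{-2F(u)}\ \text{ wherever }u<\theta^* .
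\end{equation}
For any $a\in\R$, the function $u-W(\cdot-a)$ is initially positive on $(-\ell,\ell)$ and negative outside. By the Sturm property \cite{A}, its positivity set at time $t$ is an interval, possibly empty.

For $a=0$ this interval is not empty. Otherwise $W-u$ would be nonnegative from then on, and nonzero because $u$ has Gaussian decay. Then $\int(W-u)\varphi\,dx$ would grow exponentially, which contradicts $u\to W$. By symmetry the interval contains $0$, so $u(t,0)>\theta^*$.

If $x_0>0$ and $u(t,x_0)<\theta^*$, choose $a<x_0$ with $W(x_0-a)=u(t,x_0)$. The positivity interval contains $0$ but not $x_0$. Hence $u_x(t,x_0)\le W'(x_0-a)=-\sqrt{-2F(u(t,x_0))}$. This proves \eqref{steep}.

As $\theta\to1/2$ we have $\theta^*\to1$. Since $u(1,0)>\theta^*$, this forces $\ell\to+\infty$. There is $\delta>0$ such that, for all $\theta$ near $1/2$, $f'\le-1/4$ on $[0,\delta]\cup[1-\delta,1]$ and $-F$ is bounded below by a positive constant on $[\delta,1-\delta]$. By \eqref{steep},
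\[
V+\tfrac14\le C\,|u_x|\,\one_{\{u\le1-\delta\}},
\]
with $C$ independent of $\theta$. Moreover, $|u_x|$ lies below the solution of \eqref{lin} with datum $\delta_{-\ell}+\delta_\ell$. So $\int P|u_x|\,dx\le2P(0,\ell)$ for all $t$. Duhamel's formula and the decay of $P$ give
\begin{align*}
P(0,0)&=\int_0^{+\infty}e^{-t/4}\int_\R G(t,x)\big(V+\tfrac14\big)P\,dx\,dt\\
&\le2C\,P(0,\ell)\int_0^{+\infty}e^{-t/4}\sup\big\{G(t,x):u(t,x)\le1-\delta\big\}\,dt .
\end{align*}
For each fixed $t$, $u(t,\cdot)\to1$ locally uniformly as $\theta\to1/2$. The last integral therefore tends to $0$, by dominated convergence. By \eqref{Dform}, $\mathcal D\to-1$.

\emph{Step 2: an expansion for the family \eqref{fam}.} Let $f=f_\eps$ with $\eps\to0$, and normalize $P(0,0)=1$. Let $K$ bound $|f_\eps'|$ on $[0,1]$. By Lemma~\ref{lem:fam}, $\ell\to0$, and $u\le s_1$ for $t\ge1$.

It follows that $f_\eps'(W)$, and $V(t,\cdot)$ for $t\ge1$, are even and nonincreasing in $|x|$. Linear flows with such potentials preserve the nonnegative functions that are even and nonincreasing in $|x|$. To see this, add $K$ to the potential and iterate Duhamel's formula. So $\varphi$ belongs to this class, and so does $P(2,\cdot)$ by construction. For $t\in[0,1]$ we deduce that
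\[
P(t,x)\le e^{2K}\big(G(2-t)*P(2,\cdot)\big)(0)\le\sqrt2\,e^{2K}\big(G(2)*P(2,\cdot)\big)(0)\le\sqrt2\,e^{4K}.
\]
Hence $P$ is H\"older continuous on $[0,1/2]\times\R$, uniformly in $\eps$. Therefore, pointwise,
\[
P(\ell^2t,\ell x)\to1,\qquad u(\ell^2t,\ell x)\to U(t,x):=\big(G(t)*\one_{(-1,1)}\big)(x).
\]

Introduce the functional
\[
\mathcal R[\phi]:=\tfrac12\big(\phi(1)+\phi(-1)\big)-\phi(0)-\tfrac14\big(\phi'(1)-\phi'(-1)\big),
\]
which vanishes on polynomials of degree at most $3$. By Taylor's formula, the function $\rho(t,x):=\mathcal R[G(t,x-\cdot)]$ satisfies $\|\rho(t,\cdot)\|_1\le C\min(t^{-1/2},t^{-2})$. By \eqref{crit}, the value of $\mathcal R$ on $y\mapsto P(0,\ell y)$ is $P(0,\ell)-1$. Applying $\mathcal R$ to \eqref{duh}, after rescaling, we get
\[
P(0,\ell)-1=O(\ell^4)+\ell^2\int_0^{\ell^{-2}}\!\!\int_\R\rho(t,x)\,(VP)(\ell^2t,\ell x)\,dx\,dt .
\]
By dominated convergence,
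\begin{equation}\label{Lam}
\frac{P(0,\ell)-1}{\ell^2}\longrightarrow\Lambda[f_0'(U)],\qquad\text{where }\ \Lambda[Q]:=\int_0^{+\infty}\!\!\int_\R\rho\,Q\,dx\,dt .
\end{equation}

\emph{Step 3: three values of $\Lambda$.} Clearly $\Lambda[1]=0$. Next, let $\phi\in C^1(\R)$ solve $-\phi''=\one_{(-1,1)}$. Then
\[
\int_\R\rho\,U\,dx=\mathcal R[U(2t,\cdot)]=-\frac12\frac d{dt}\mathcal R[G(2t)*\phi].
\]
The fourth derivative of $G(2t)*\phi$ tends to $0$ as $t\to+\infty$, so $\Lambda[U]=\frac12\mathcal R[\phi]$. This is $0$, because $\phi$ is quadratic on $[-1,1]$.

For $\Lambda[U^2]$, we use the identity
\[
\int_\R G(t,x)\,G(t,x-a)\,G(t,x-b)\,dx=\frac1{4\sqrt3\,\pi t}\exp\Big(-\frac{a^2-ab+b^2}{6t}\Big).
\]
Since $\mathcal R$ vanishes on constants, Frullani's integral in $t$ gives
\[
\Lambda[U^2]=-\frac{\mathcal R[\zeta]}{4\sqrt3\,\pi},\qquad\zeta(y):=\int_{-1-y}^{1-y}\int_{-1-y}^{1-y}\ln(a^2-ab+b^2)\,da\,db .
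\]
Set $j_\pm:=\int_0^1\ln(1\pm r+r^2)\,dr$. By homogeneity, $\iint_{[0,1]^2}\ln(a^2\pm ab+b^2)\,da\,db=j_\pm-1$. Hence
\[
\zeta(1)=8\ln2+4(j_--1),\qquad\zeta(0)=2(j_-+j_+-2).
\]
Differentiating the limits of integration, we also find
\[
\zeta'(1)=2\int_{-2}^0\ln\frac{4+2b+b^2}{b^2}\,db=8+4j_- .
\]
The function $\zeta$ is even, and $j_+=\frac32\ln3+\frac\pi{2\sqrt3}-2$. Thus
\[
\mathcal R[\zeta]=\zeta(1)-\zeta(0)-\tfrac12\zeta'(1)=8\ln2-3\ln3-\frac\pi{\sqrt3}=0.43\ldots>0 ,
\]
and $\Lambda[U^2]<0$.

\emph{Step 4: conclusion.} The cubic \eqref{cubic} corresponds to $\omega(s)=s$ and $\eps=\theta$. Then $\Lambda[f_0'(U)]=-3\Lambda[U^2]>0$. By \eqref{Dform} and \eqref{Lam}, $\mathcal D<0$ for small $\theta$. This completes the proof of (i).

For (ii), take $\omega(s)=s(2-s)/(s+\delta)$ with $\delta>0$. As $\delta\to0$, the functions $f_0'$ stay bounded and converge on $(0,1]$ to $2-6s+3s^2$. So $\Lambda[f_0'(U)]\to3\Lambda[U^2]<0$. Fixing first a small $\delta$, and then a small $\eps$, we obtain $\mathcal D>0$.\qed

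\subsection{Symmetrization: proofs of Theorem~\ref{thm:convex} and Theorem~\ref{thm:B}(iii)}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that $f$ is not convex. There are $0\le a<b$ such that $2f(\frac{a+b}2)>f(a)+f(b)$. Let $u_{0,n}$ vanish outside $(-1,1)$ and take alternately the values $a$ and $b$ on the $2n$ cells of length $1/n$ of this interval. The rearrangement $u_{0,n}^*$ does not depend on $n$; let $v$ be its solution.

The solutions $u_n$ exist on a common time interval. They converge locally uniformly to the solution $\overline u$ starting from $\frac{a+b}2\one_{(-1,1)}$. As $t\to0$,
\[
\int_\R\big(\overline u(t,x)-v(t,x)\big)\,dx=t\Big(2f\big(\tfrac{a+b}2\big)-f(a)-f(b)\Big)+o(t).
\]
Choosing $t$ small, then $r$ large, and then $n$ large, we get
\[
\int_{-r}^ru_n^*(t,x)\,dx\ge\int_{-r}^ru_n(t,x)\,dx>\int_{-r}^rv(t,x)\,dx .
\]

Now suppose that $f$ is convex. Choose $K$ such that $\hat f(s):=f(s)+Ks$ is nondecreasing. For $\phi,\psi\ge0$ with $\psi=\psi^*$, write $\phi\preceq\psi$ if $\int_X\phi\le\int_{-r}^r\psi$ whenever $|X|=2r$. This relation is preserved by sums. It is preserved by convolution with $G(t)$, by Riesz's rearrangement inequality. It is also preserved by composition with $\hat f$, by the Hardy--Littlewood--P\'olya theorem. The iterates
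\[
u^0=0,\qquad u^{j+1}(t)=e^{-Kt}G(t)*u_0+\int_0^te^{-K(t-s)}G(t-s)*\hat f(u^j(s))\,ds
\]
increase to $u$, and the analogous iterates $v^j$ increase to $v$. By induction $u^j(t)\preceq v^j(t)$, and \eqref{conc} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
Fix $\beta\in(\alpha,1)$. In \eqref{fam}, choose $\omega$ with $\omega(s)=s/(1-s)$ on $[0,\beta]$. On this interval, $f_\eps$ coincides with the convex polynomial $q(s)=(1+\eps)s^2-\eps s$.

Every solution with $0\le u_0\le\alpha$ stays below $\beta$ up to a time $t_0>0$ independent of small $\eps$. Fix $\eps$ so small that $\theta<\alpha$ and that Lemma~\ref{lem:fam} applies with these $\beta$ and $t_0$. For $L<L^*(\alpha)$ we then have $u_\alpha^L\le\beta$ at all times. So $u_\alpha^L$ also solves the equation with nonlinearity $q$.

Let $E$ be a bounded set with $|E|=L$, and let $u$ solve the equation with nonlinearity $q$ and datum $\alpha\one_E$. Dividing \eqref{conc} by $2r$ and letting $r\to0$, we get
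\[
\|u(t,\cdot)\|_\infty\le\|u_\alpha^L(t,\cdot)\|_\infty\le\beta .
\]
Therefore $u$ is global, solves the equation with $f_\eps$, and tends uniformly to $0$. This shows that $m_k(\alpha)\ge L^*(\alpha)$ for every $k$.
\end{proof}

\end{document}
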